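\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newenvironment{proof}{\noindent Proof.\ }{\hfill q.e.d.\medskip}

\begin{document}
\centerline{\bf A Short Construction of the Moduli of Legendrian Branches}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Ara\'ujo and Neto on the generic
Legendrian curves with the equisingularity type of $y^n=x^m$, including the
computation of their semigroup. We correct the group that occurs in the
statement.
\end{abstract}

\section{Introduction}

The moduli problem for plane branches goes back to Zariski \cite{zar}. Delorme
\cite{del} treated the generic branches with one Puiseux pair, and Hefez and
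Hernandes \cite{hh} found normal forms for all branches. Ara\'ujo and Neto
\cite{an} took up the problem for Legendrian curves of type $(n,m)$. They
computed the generic semigroup through the leading monomials of certain explicit
minors. They obtained normal forms by means of contact transformations built
from a Cauchy problem (see also \cite{mn}). Silva Mendes and Neto \cite{sn}
later constructed moduli spaces for these curves using the same Cauchy problem
and a microlocal Kodaira--Spencer map.

In this paper we replace both calculations of \cite{an} by a differentiation.
Differentiating the Hamilton--Jacobi equation with respect to time shows how a
contact flow changes a Puiseux series. This gives both existence and uniqueness
of normal forms, for every semigroup. Differentiating a relation with respect to
one generic coefficient gives the generic semigroup, after a degeneration that
removes the Legendrian condition. No result of \cite{an} is used.

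The normal form is the one of \cite{an}, and theorem \ref{normal} is a contact
analogue of the theorem of \cite{hh}. The idea of removing the terms of a
Puiseux series with flows is due, for plane branches, to Fortuny Ayuso
\cite{for} (see also \cite{fr}). Contact Hamiltonians are a standard tool for
singular Legendrian curves (cf. \cite{ish}). Differentiating a relation that
holds at a generic point is the device behind Terracini's lemma. Generic
semigroups of space curves are also studied in \cite{ckv}.

One correction is needed. The last theorem of \cite{an} (we refer to the arXiv
version) presents the moduli as the quotient of a set $\mathcal X_{n,m}$ of
normal forms by the group $W_n$ of $n$-th roots of unity. Example \ref{ex} shows
that this fails as printed. The right group is $\C^*$. The quotient is then an
open subset of a weighted projective space, as the introduction of \cite{an}
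announces.

In section 2 we compare weights with valuations. In section 3 we study the
action of contact transformations on Puiseux series. Section 4 contains two
examples. In section 5 we find the generic semigroup, and in section 6 we prove
the main result, theorem \ref{main}.

\section{Weights versus valuations}

Fix coprime integers $n\ge2$ and $m>2n$. Set $\omega=dy-p\,dx$. A \emph{contact
transformation} is an automorphism $\Phi$ of the germ $(\C^3,0)$ such that
$\Phi^*\omega\wedge\omega=0$. Two curves are \emph{isomorphic} if a contact
transformation takes one to the other. Set $D=(nt^{n-1})^{-1}d/dt$. A convergent
series
\begin{equation}\label{f}
f=t^m+\sum_{i>m}a_it^i
\end{equation}
defines a Legendrian curve $\Lambda_f$, with normalization
$\imath_f(t)=(t^n,f,Df)$. The letters $f,g$ always denote series of this form.
The curve $\Lambda_f$ determines $f$, because $(n,m)=1$.

A Legendrian branch has \emph{type} $(n,m)$ if its generic plane projection has
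the topological type of $y^n=x^m$. These are the curves isomorphic to some
$\Lambda_f$. Indeed, the projection is $(t^n,f)$ in suitable plane coordinates,
and the vanishing of $\omega$ forces $p=Df$. The inequality $m>2n$ says that the
projection is generic, that is, that $\Lambda_f$ is not tangent to the $p$-axis.

For a series $h$ in $x,y,p$, set $v(h)=\ord (h\circ\imath_f)$. The finite values
of $v$ form the \emph{semigroup} $\Gamma_f$, an invariant of the isomorphism
class. By truncation, polynomials, convergent series and formal series give the
same finite values. Give $x,y,p$ the weights $n,m,m-n$. The weights of the
monomials form the semigroup $\Gamma_0=\langle n,m-n\rangle\subset\Gamma_f$. Let
$F_k$ be the ideal of the series all of whose monomials have weight $\ge k$. Set
\[
z=nxp-my,\qquad\hbox{so that}\qquad z\circ\imath_f=\sum_{i>m}(i-m)a_it^i .
\]
Then $x,p,z$ are also coordinates, and $z$ is homogeneous of weight $m$. We will
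use two elementary facts.

\begin{itemize}
\item[(A)] \emph{If $k\notin\Gamma_0$, the monomials $x^ap^l$ of weight $\le k$
have distinct weights.} Indeed, $\Gamma_0$ contains all integers
$\ge c_0=(n-1)(m-n-1)$, while a weight shared by two such monomials is at least
$n(m-n)$.
\item[(B)] \emph{For $k\le m$, $v(h)\ge k$ if and only if $h\in F_k$. Moreover,
$v(h)>m$ if and only if $h\in\C z+F_{m+1}$.} Indeed, since $2(m-n)>m$, the
monomials of weight $<m$ are $p$ and powers of $x$, and their weights are
distinct. The monomials of weight $m$ are $y$ and $xp$.
\end{itemize}

Set $s_f=\inf(\Gamma_f\setminus\Gamma_0)$, with $\inf\emptyset=\infty$. By (B),
$s_f>m$.

\begin{lemma}\label{values}
The finite values of $v$ on $F_{m+1}$ form the set
\[
E_f=\{k\in\Gamma_f:\ k>m,\ k\ne s_f\}.
\]
\end{lemma}

\begin{proof}
Set $s=s_f$. An element of $E_f$ smaller than $s$ is the value of a monomial of
$F_{m+1}$. So we may assume that $s$ is finite.

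Let us show that $s$ is not a value on $F_{m+1}$. Cancelling leading terms one
at a time, we find a polynomial $q(x,p)\in F_{m+1}$ such that $\tilde z=z-q$ has
value $\ge s$. Write $h\in F_{m+1}$ in the coordinates $x,p,\tilde z$ as
$h=h_0(x,p)+h_1\tilde z$. The monomial $y$ does not occur in $h$, so $h_1(0)=0$
and $v(h_1\tilde z)>s$. By (A), $v(h_0)\ne s$. Hence $v(h)\neq s$.

Now let $v(h)>s$ and $v(h')=s$. Both series lie in $\C z+F_{m+1}$, and
$h'\notin F_{m+1}$. So $h-\kappa h'\in F_{m+1}$ for some $\kappa\in\C$. If
$\kappa\ne0$, this series has value $s$, which is impossible. Hence
$h\in F_{m+1}$.
\end{proof}

\section{Contact flows}

For $\lambda\in\C^*$ set
$H_\lambda(x,y,p)=(\lambda^{-n}x,\lambda^{-m}y,\lambda^{n-m}p)$ and
\begin{equation}\label{action}
\lambda\cdot f=\lambda^{-m}f(\lambda t)=t^m+\sum_{i>m}\lambda^{i-m}a_it^i .
\end{equation}
Then $H_\lambda$ is a contact transformation and
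$H_\lambda(\imath_f(\lambda t))=\imath_{\lambda\cdot f}(t)$. We say that
$\Phi=(x+\alpha,y+\beta,p+\gamma)$ is \emph{unipotent} if $\alpha\in F_{n+1}$,
$\beta\in F_{m+1}$ and $\gamma\in F_{m-n+1}$. Equivalently,
$(\Phi^*-1)F_k\subset F_{k+1}$ for all $k$.

\begin{lemma}\label{factor}
If $\Lambda_f$ and $\Lambda_g$ are isomorphic, then for some $\lambda\in\C^*$ a
unipotent contact transformation takes $\Lambda_{\lambda\cdot f}$ to
$\Lambda_g$.
\end{lemma}

\begin{proof}
An isomorphism $\Psi$ lifts to the normalizations:
$\Psi\circ\imath_f=\imath_g\circ\sigma$, with $\sigma'(0)\neq0$. Set
$\lambda=1/\sigma'(0)$ and $\Phi=\Psi H_\lambda^{-1}=(x+\alpha,y+\beta,p+\gamma)$.
Then $\Phi(\imath_{\lambda\cdot f}(t))=\imath_g(t+\cdots)$. So on
$\Lambda_{\lambda\cdot f}$ the values of $\alpha,\beta,\gamma$ exceed $n,m,m-n$,
respectively. By (B), $\alpha\in F_{n+1}$, $\gamma\in F_{m-n+1}$ and
$\beta\in\kappa z+F_{m+1}$ for some $\kappa\in\C$. Since $\Phi^*\omega$ has no
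term in $dp$,
\[
\beta_p=(p+\gamma)\alpha_p\in F_{m-n}\subset F_{n+1}.
\]
But $\beta_p\equiv\kappa nx$ modulo $F_{n+1}$. Hence $\kappa=0$.
\end{proof}

A formal vector field $X$ \emph{raises weights} if $XF_k\subset F_{k+1}$ for all
$k$. Its flow $\exp(\tau X)$ is then unipotent, and is polynomial in $\tau$
modulo each $F_k$. Moreover, $\omega(X)=Xy-pXx\in F_{m+1}$.

\begin{lemma}\label{flow}
Assume that $X$ raises weights, that its flow preserves the equation $\omega=0$,
and that $\exp X$ converges. Set $h=\omega(X)$. Then $\exp X$ takes $\Lambda_f$
to a curve $\Lambda_g$, and $g-f$ has the same leading term as $h\circ\imath_f$.
If one of these two series vanishes, so does the other.
\end{lemma}

\begin{proof}
The components $\xi,\eta,\pi$ of $\exp(\tau X)\circ\imath_f$ lie in
$\C[\tau][[t]]$ and have the same leading terms as those of $\imath_f$. Take
$u=\xi^{1/n}=t+\cdots$ as a new parameter. Then $\eta=\varphi(\tau,u)$, where
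$\varphi=u^m+\cdots\in\C[\tau][[u]]$. The curve is Legendrian for each $\tau$,
so $\pi=D\varphi$, with $D$ acting on $u$. We have $\varphi(0,\cdot)=f$, and we
set $g=\varphi(1,\cdot)$. By the chain rule $\varphi_\tau=\eta_\tau-\pi\xi_\tau$,
where the derivatives on the right are taken at fixed $t$. The right-hand side
is $\omega(X)$ evaluated on the curve. This gives the Hamilton--Jacobi equation
\[
\varphi_\tau=h(u^n,\varphi,D\varphi).
\]
Set $\psi=\varphi_\tau$ and differentiate again:
\[
\psi_\tau=h_y\,\psi+h_p\,D\psi .
\]
Here $h_y\in F_1$, $h_p\in F_{n+1}$, and $D$ lowers orders by $n$. So, if
$\psi\ne0$, the order of $\psi_\tau$ in $u$ exceeds that of $\psi$. The leading
coefficient of $\psi$ is therefore independent of $\tau$. The lemma follows,
since $\psi|_{\tau=0}=h\circ\imath_f$ and $\int_0^1\psi\,d\tau=g-f$.
\end{proof}

\begin{theorem}\label{moves}
{\rm (i)} Given $k\in E_f$ and $\kappa\in\C^*$, there is $g$ such that
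$g-f=\kappa t^k+\cdots$ and $\Lambda_g$ is isomorphic to $\Lambda_f$.

{\rm (ii)} If a unipotent contact transformation $\Phi$ takes $\Lambda_f$ to
$\Lambda_g$ and $g\ne f$, then $\ord(g-f)\in E_f$.
\end{theorem}

\begin{proof}
(i) By lemma \ref{values} there is a polynomial $h\in F_{m+1}$ such that
$h\circ\imath_f=\kappa t^k+\cdots$. The vector field
\[
X=-h_p\,\partial_x+(h-ph_p)\,\partial_y+(h_x+ph_y)\,\partial_p
\]
raises weights and satisfies $\omega(X)=h$ and $L_X\omega=h_y\omega$. It is
holomorphic and vanishes at the origin, so its flow consists of contact
transformations. Apply lemma \ref{flow}.

(ii) The logarithm of a unipotent automorphism of a finite dimensional
$\C$-algebra is a derivation. Applying this to $\Phi^*$ modulo each $F_k$, we
see that $X=\log\Phi^*$ is a formal vector field. It raises weights, and
$\exp X=\Phi$. Each coefficient of $\exp(\tau X)^*\omega\wedge\omega$ is a
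polynomial in $\tau$. It vanishes at every positive integer $j$, because
$\exp(jX)=\Phi^j$, so it vanishes identically. Apply lemmata \ref{flow} and
\ref{values}.
\end{proof}

Set $c=(n-1)(m-1)$. This is the conductor of the plane branch $(t^n,f)$: every
convergent series in $t$ of order $\ge c$ equals $b(t^n,f)$ for some
$b\in\C\{x,y\}$ (cf. \cite{zar}).

\begin{lemma}\label{tail}
If $\ord(g-f)\ge c$, then $\Lambda_f$ and $\Lambda_g$ are isomorphic.
\end{lemma}

\begin{proof}
Write $g-f=b(t^n,f)$. Since $v(b)>m$ and $b$ does not involve $p$, (B) gives
$b\in F_{m+1}$. The map $(x,y+b,p+b_x+pb_y)$ is unipotent, multiplies $\omega$
by $1+b_y$, and takes $\Lambda_f$ to $\Lambda_g$.
\end{proof}

\section{Examples}

\begin{example}\label{ex}\rm
Let $(n,m)=(3,10)$. The only integer above $10$ that is not in $\Gamma_0$ is
$11$. Let $f=t^{10}+at^{11}$, $a\ne0$. Then $v(z)=11$, so
$\Gamma_f=\Gamma_0\cup\{11\}$. These series form the set $\mathcal X_{3,10}$ of
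\cite{an}, and they fall into infinitely many orbits of $W_3$. Yet
$f=a\cdot(t^{10}+t^{11})$ for the action (\ref{action}), so the curves
$\Lambda_f$ are all isomorphic.
\end{example}

\begin{example}\rm
Let $(n,m)=(4,9)$. The monomials $y$ and $xp$ share the weight $9$, and $p^2$
has weight $10$. On $\Lambda_f$,
\[
z-\tfrac{16}{81}a_{10}\,p^2=\left(2a_{11}-\tfrac{20}{9}a_{10}^2\right)t^{11}+\cdots .
\]
So for generic $f$ these three monomials account for the values $9,10,11$. We
will see that, for a generic curve, a surplus monomial always fills the next
available value.
\end{example}

\section{The generic semigroup}

Let $M(k)$ be the number of monomials in $x,y,p$ (equivalently, in $x,p,z$) of
weight $\le k$. Set $N(-1)=0$ and, for $k\geq0$,
\begin{equation}\label{rec}
N(k)=\min\{N(k-1)+1,\ M(k)\}.
\end{equation}
Let $\Gamma(n,m)$ be the set of the $k\geq 0$ such that $N(k)=N(k-1)+1$, that is,
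such that $M(k)>N(k-1)$. It contains $\Gamma_0$, and it has $N(k)$ elements in
$[0,k]$.

Let us check that this is the set defined in \cite{an}. Take the monomials of
weight $<c$ one at a time. Let each occupy the first free integer, if there is
one, that is smaller than $c$ and not smaller than its weight. Whatever the
order, an integer $k<c$ ends up occupied if and only if some monomial of weight
$\le k$ is not placed below $k$. This means that $M(k)$ exceeds the number of
occupied integers below $k$. So the occupied integers, together with those
$\geq c$, form $\Gamma(n,m)$. The trajectories of \cite{an} carry out this
process with the powers of $x$ first and the other monomials by decreasing
weight. They leave out the remaining monomials of weight divisible by $n$. This
changes nothing, since these have weight $\ge n(m-n)$, and from there on every
integer is occupied already.

Let $K$ be a field and let $\xi,\pi,\zeta\in K[[t]]$ have orders at least
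$n,m-n,m$. Let $S$ be the set of orders of the nonzero elements of
$K[\xi,\pi,\zeta]$, and set $N_S(k)=\#(S\cap[0,k])$. Substitute $\xi,\pi,\zeta$
for $x,p,z$ in the $M(k)$ monomials of weight $\le k$. Let $A_k$ be the matrix
whose rows list the coefficients of $1,t,\ldots,t^k$ in the resulting series.
Then
\begin{equation}\label{rank}
N_S(k)=\rank A_k\le N(k).
\end{equation}
The equality holds because both numbers are the dimension of the image of
$K[\xi,\pi,\zeta]$ in $K[t]/(t^{k+1})$. The inequality follows by induction from
$N_S(k)\le M(k)$ and $N_S(k)\le N_S(k-1)+1$.

We first treat a curve that is not Legendrian.

\begin{lemma}\label{key}
Let $K=\C(b_{m+1},b_{m+2},\ldots)$, where the $b_r$ are indeterminates. If
$\xi=t^n$, $\pi=t^{m-n}$ and $\zeta=\sum_{r>m}b_rt^r$, then $\rank A_k=N(k)$ for
all $k$.
\end{lemma}

\begin{proof}
For $h\in K[x,p,z]$ set $\bar h=h(\xi,\pi,\zeta)$. We claim that, if
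$k\notin S$ and all the monomials of $h\neq0$ have weight $\le k$, then
$\ord\bar h<k$. Since $k\notin S$, it is enough to exclude $\ord\bar h>k$. We
use induction on $k$; the claim is empty for $k<0$.

Notice that $\Gamma_0\subset S$. If $h_z=0$, the claim follows from (A). Assume
that $h_z\ne0$. The monomials of $h_z$ have weight $\le k-m$, and $k-m\notin S$
because $m\in S$. By induction, $e=\ord\overline{h_z}<k-m$. So $r=k-e>m$, and we
may differentiate with respect to $b_r$:
\[
\frac{\partial\bar h}{\partial b_r}=\overline{h'}+t^r\,\overline{h_z},
\]
where $h'\in K[x,p,z]$ is obtained by differentiating the coefficients of $h$.
The last term has order exactly $k$. If $\ord\bar h>k$, the left-hand side has
order $>k$. Then $\ord\overline{h'}=k$, contradicting $k\notin S$. This proves
the claim.

If $k\notin S$, the claim shows that the rows of $A_k$ are independent, so
$N_S(k)=N_S(k-1)=M(k)$. If $k\in S$, then $N_S(k)=N_S(k-1)+1\le M(k)$. Hence
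$N_S$ satisfies (\ref{rec}), and $N_S=N$.
\end{proof}

\begin{theorem}\label{generic}
The equality $\Gamma_f=\Gamma(n,m)$ is a nonempty Zariski open condition on the
coefficients $a_i$, $m<i<c$. In particular, $\Gamma(n,m)$ is a semigroup.
\end{theorem}

\begin{proof}
Both sets contain all integers $\ge c_0$. Apply (\ref{rank}) to the series
$t^n$, $Df$, $z\circ\imath_f$. We see that $\Gamma_f=\Gamma(n,m)$ if and only if
$\rank A_k\ge N(k)$ for all $k<c_0$. The entries of these matrices are
polynomials in the $a_i$ with $i<c_0+n\le c$, so the condition is Zariski open.

To see that it can be met, set
\[
f=t^m+\varepsilon\sum_{r>m}\frac{b_r}{r-m}\,t^r,\qquad
\xi=t^n,\qquad \pi=\frac nm Df,\qquad \zeta=\sum_{r>m}b_rt^r .
\]
Then $z\circ\imath_f=\varepsilon\zeta$. So for complex values of $\varepsilon$
and the $b_r$, with $\varepsilon\ne0$ and almost all $b_r$ zero, the set $S$ of
$\xi,\pi,\zeta$ is $\Gamma_f$. The entries of the matrices $A_k$ of
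$\xi,\pi,\zeta$ are polynomials in $\varepsilon$ and the $b_r$. At
$\varepsilon=0$ they are the matrices of lemma \ref{key}. Hence each $A_k$ has a
minor of size $N(k)$ that is a nonzero polynomial. Choose values as above at
which none of these minors, $k<c_0$, vanishes.
\end{proof}

\section{The moduli space}

We say that (\ref{f}) is in \emph{short form} if $a_i=0$ for all $i\in E_f$.

\begin{theorem}\label{normal}
Every Legendrian branch of type $(n,m)$ is isomorphic to some $\Lambda_f$ with
$f$ in short form. If $f$ and $g$ are in short form, then $\Lambda_f$ and
$\Lambda_g$ are isomorphic if and only if $g=\lambda\cdot f$ for some
$\lambda\in\C^*$.
\end{theorem}

\begin{proof}
The set $E_f$ depends only on $\Gamma_f$, so it is an invariant of the
isomorphism class. Use theorem \ref{moves}(i) to remove the terms of degree
$k\in E_f$, $k<c$, in increasing order. Then discard the terms of degree
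$\ge c$, other than $t^m$, by lemma \ref{tail}. The result is in short form.

Let $f,g$ be in short form, with $\Lambda_f$ isomorphic to $\Lambda_g$. By lemma
\ref{factor}, a unipotent contact transformation takes some
$\Lambda_{\lambda\cdot f}$ to $\Lambda_g$. Neither $\lambda\cdot f$ nor $g$ has
a term of degree in $E_{\lambda\cdot f}=E_f=E_g$. By theorem \ref{moves}(ii),
$g=\lambda\cdot f$. The converse is given by $H_\lambda$.
\end{proof}

Call a Legendrian branch of type $(n,m)$ \emph{generic} if its semigroup is
$\Gamma(n,m)$; theorem \ref{generic} justifies the name. As in \cite{an}, let
$\mathcal X_{n,m}$ be the set of the $f$ in short form such that
$\Gamma_f=\Gamma(n,m)$. Set
\[
s=\inf(\Gamma(n,m)\setminus\Gamma_0),\qquad G=\{i>m:\ i\notin\Gamma(n,m)\}.
\]

\begin{theorem}\label{main}
The map $f\mapsto\Lambda_f$ induces a bijection from $\mathcal X_{n,m}/\C^*$
onto the set of isomorphism classes of generic Legendrian branches of type
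$(n,m)$.

If $s=\infty$, this quotient is a point. Otherwise it is a dense Zariski open
subset of the weighted projective space with coordinates $a_i$ of weights $i-m$,
$i\in\{s\}\cup G$. It is also the quotient of
$\mathcal X_{n,m}\cap\{a_s=1\}$ by the group of $(s-m)$-th roots of unity, and
so it is an orbifold of dimension $\#G$.
\end{theorem}

\begin{proof}
The bijection is given by theorem \ref{normal}. By theorems \ref{generic} and
\ref{normal}, $\mathcal X_{n,m}$ is not empty. Let $f\in\mathcal X_{n,m}$. If
$f=t^m$, then $\Gamma_f=\Gamma_0$ and $s=\infty$. Otherwise the least $i>m$ with
$a_i\ne0$ equals $v(z)$. It belongs to $\Gamma_f$ but not to $E_f$, so it equals
$s$.

Hence $\mathcal X_{n,m}=\{t^m\}$ if $s=\infty$. If $s$ is finite, $a_s$ never
vanishes on $\mathcal X_{n,m}$. By theorem \ref{generic}, $\mathcal X_{n,m}$ is
Zariski open in the affine space of the polynomials
\[
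t^m+a_st^s+\sum_{i\in G}a_it^i ,
\]
on which $\C^*$ acts by (\ref{action}). Each orbit in $\mathcal X_{n,m}$ meets
$\{a_s=1\}$, and $\lambda$ preserves the condition $a_s=1$ if and only if
$\lambda^{s-m}=1$.
\end{proof}

\end{document}
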